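\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sb}{\overline{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\inlaw}{\xrightarrow[n\to+\infty]{\mathcal{L}}}

\begin{document}

\title{How much regularization do stochastic Newton algorithms\\ and their weighted averages need?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boyer and Godichon-Baggioni proved that stochastic Newton algorithms with steps $n^{-\gamma}$, averaged when $\gamma<1$, are asymptotically efficient. Their analysis keeps the smallest eigenvalue of the Hessian estimate above $n^{-\beta}$ for some $\beta<\gamma-1/2$. We show that, for stochastic gradients bounded in $L^p$, the true threshold is $\min\{\gamma,1-1/p\}$: efficiency holds below it, and the algorithms can diverge above it. For logistic regression with light-tailed covariates, the averaged algorithm is efficient for all models and initializations exactly when $\beta\le\gamma$. The non-averaged algorithm for logistic regression needs no regularization at all, which settles a question left open by Bercu, Godichon-Baggioni and Portier. We also replace the almost sure rate $O(\ln n/n)$ by a law of the iterated logarithm with its exact constant. Second moments of the gradient suffice for this law and for the central limit theorem.
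\end{abstract}

\section{Introduction}

When data arrive in a stream, estimates have to be updated one observation at a time. Averaged stochastic gradient methods do so with the optimal asymptotic variance \cite{PJ,Pel}, but they can be slow on ill-conditioned problems. Stochastic Newton algorithms address this by learning the curvature along the way. To minimize a convex function
\[
G(h)=\E\left[g(X,h)\right],\qquad h\in\R^d,
\]
from i.i.d.\ copies $X_1,X_2,\ldots$ of $X$, they use the recursion
\begin{equation}\label{algo}
\theta_{n+1}=\theta_n-\gamma_{n+1}\Sb_n^{-1}\nabla_h g(X_{n+1},\theta_n),
\end{equation}
where $\gamma_n$ is of order $n^{-\gamma}$ and $\Sb_n$ is a running average of Hessian estimates.

If $G$ is not strongly convex, the curvature observed far from the minimizer can be almost zero, and $\Sb_n^{-1}$ can blow up. The usual remedy is to truncate or regularize the estimate so that $\lambda_{\max}(\Sb_n^{-1})=O(n^\beta)$ with $\beta<\gamma-1/2$. The matrix steps in \eqref{algo} are then square summable. In this paper, we ask how much of this regularization is really needed.

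\subsection{Related works}

Bercu, Godichon-Baggioni and Portier \cite{BGP} considered the natural stochastic Newton algorithm for logistic regression. They left its convergence open \cite[Section 3]{BGP} and analyzed a truncated version with $\beta<1/2$. The same truncation is used by de Vilmarest and Wintenberger \cite{VW}, who view the algorithm as a static extended Kalman filter. For bounded covariates, Bercu, Fredes and Gbaguidi \cite{BFG} replace truncation by a squared-residual term in the Hessian estimate. This term must have a positive weight, so the original algorithm is not covered.

Our starting point is the general theory of Boyer and Godichon-Baggioni \cite{BG}, who study the stochastic Newton algorithm (SNA) and its weighted averaged version (WASNA). They obtain consistency for $\beta<\gamma-1/2$. Their main results \cite[Theorems 4.3 and 4.4]{BG} are a central limit theorem and the almost sure bound $O(\ln n/n)$ for the squared error of the WASNA. These require gradient moments of order larger than $2/\gamma$, the convergence of $\Sb_n$, and either a rate for this convergence or moment conditions on the increments.

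Leluc and Portier \cite{LP} showed that no rate is needed for the central limit theorem of the non-averaged iterates. Godichon-Baggioni and Werge \cite{GW} extended \cite{BG} to mini-batches and general convergent conditioning matrices, again with square summable matrix steps. An and Huo \cite{AH} proved a central limit theorem for averages without convergence of the conditioning matrices, assuming that the increments of their inverses are $O(n^{-b})$ with $b>(1+\gamma)/2$. They work with strongly convex objectives and a mean-square bound on the iterates, which they derive from two-sided spectral bounds. Algorithms that estimate the inverse Hessian directly, such as that of \cite{GPS}, form another family, which we do not treat.

\subsection{Contributions}

Our results use the fact that the unnormalized Hessian estimate $(n+1)\Sb_n$ is nondecreasing.
\begin{enumerate}
\item[(i)] For gradients bounded in $L^p$, we prove efficiency for every $\beta<\min\{\gamma,1-1/p\}$. We also treat growing gradients and the endpoint $\beta=\gamma$, at which the matrix steps are not even assumed to tend to zero (Theorems \ref{th:sna} and \ref{th:main}).
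\item[(ii)] Neither $\gamma$ nor $1-1/p$ can be replaced by a larger exponent (Theorem \ref{th:sharp}).
\item[(iii)] For a class of losses that includes logistic and softmax regressions, the SNA is efficient without regularization (Theorem \ref{th:noreg}). The original algorithm of \cite{BGP} is efficient as soon as the covariates have a finite, nonsingular second moment matrix (Theorem \ref{th:logit}).
\item[(iv)] In all convergent cases we obtain a linear expansion of the error and an exact law of the iterated logarithm. This step uses only second moments of the gradient and, for the WASNA, does not use the convergence of $\Sb_n$ (Theorem \ref{th:local}).
\end{enumerate}
For instance, take logistic regression with the fourth moment assumption and the default exponent $\gamma=3/4$ of \cite{BG}. The admissible range goes from $\beta<1/4$ to $\beta<3/4$, and the algorithm can diverge for every $\beta\in(3/4,1)$.

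\subsection{Organization of the paper}

Section \ref{sec:frame} states the assumptions. Sections \ref{sec:sna} and \ref{sec:wasna} deal with the SNA and the WASNA, and Section \ref{sec:app} with logistic and softmax regressions. All proofs are in Appendix \ref{sec:proofs}.

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|x\|_Q^2=x^TQx$, and $\preceq$ for the Loewner order. A random sequence $(r_n)$ is called \emph{negligible} if $\sqrt n\,r_n\to0$ in probability and $r_n=o(\sqrt{\ln\ln n/n})$ almost surely.

\section{Framework}\label{sec:frame}

Let $(\F_n)$ be a filtration such that $X_n$ is $\F_n$-measurable and $X_{n+1}$ is independent of $\F_n$. We make the following assumptions on the loss.
\begin{itemize}
\item[\textbf{(A1)}] The function $g(x,\cdot)$ is differentiable for almost every $x$, $\E[\nabla_hg(X,h)]=\nabla G(h)$, and
\begin{itemize}
\item[\textbf{(A1a)}] $\nabla G(\theta)=0$ for some $\theta$; we set $V(h)=G(h)-G(\theta)$;
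\item[\textbf{(A1b)}] there are $p\ge2$, $\nu\in[0,1/2]$ and $C_g>0$ such that, for all $h$,
\[
\left(\E\|\nabla_hg(X,h)\|^p\right)^{1/p}\le C_g(1+V(h))^{\nu};
\]
\item[\textbf{(A1c)}] $\nabla_hg(X,h)\to\nabla_hg(X,\theta)$ in probability as $h\to\theta$, and there are $r_0>0$ and a square integrable variable $F\geq 0$ such that $\PP(\|\nabla_hg(X,h)\|>t)\le\PP(F>t)$ for all $t\geq 0$ and $\|h-\theta\|\le r_0$.
\end{itemize}
\item[\textbf{(A2)}] The function $G$ is convex and of class $C^2$, and
\begin{itemize}
\item[\textbf{(A2a)}] $\|\nabla^2G(h)\|\le L$ for all $h$;
\item[\textbf{(A2b)}] $H=\nabla^2G(\theta)$ is positive definite;
\item[\textbf{(A2c)}] $\nabla G(h)=H(h-\theta)+O(\|h-\theta\|^2)$ as $h\to\theta$.
\end{itemize}
\end{itemize}
Convexity and $C^2$ regularity are in force throughout. We write $\psi_k=\nabla_hg(X_k,\theta)$ and $\Sigma=\E[\psi_1\psi_1^T]$.

For $p=2$ and $\nu=1/2$, (A1b) is the growth condition of \cite{BG}. Lipschitz losses have $\nu=0$. Assumption (A1c) replaces the continuity of the gradient covariance assumed in \cite{BG}. It follows from (A1b) if $g(x,\cdot)$ is $C^1$ and $p>2$. It also follows from (A1b) if $g(x,\cdot)$ is convex. Indeed, the gradient is then continuous and monotone, and monotonicity bounds its norm near $\theta$ by a multiple of $\max_{i,\pm}\|\nabla_hg(x,\theta\pm u_i)\|$, where $(u_i)$ is the canonical basis.

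The Hessian estimate is $\Sb_n=S_n/(n+1)$. It is built from evaluations at points $\vartheta_n$, which will be either the iterates or their averages.
\begin{itemize}
\item[\textbf{(H0)}] For a deterministic $S_0\succ0$,
\[
S_n=S_0+\sum_{k=1}^n\big(J(X_k,\vartheta_{k-1})+R_k\big).
\]
Here $J(x,h)\succeq0$, $\sup_h\E\|J(X,h)\|^2<\infty$, and $K(h)=\E[J(X,h)]$ is continuous with $K(\theta)=H$. The regularizers $R_k\succeq0$ are adapted, and $\E[\|R_k\|^2|\F_{k-1}]$ is bounded by a deterministic sequence tending to $0$.
\item[\textbf{(H1)}] For some $\beta\ge0$, $\lambda_{\max}(\Sb_n^{-1})=O(n^\beta)$ almost surely.
\end{itemize}
The natural choice is $J=\nabla_h^2g$. The regularizers of \cite{BG,BGP} satisfy (H0) and enforce (H1). They are $R_k=c_\beta k^{-\beta}Z_kZ_k^T$, with independent standard Gaussian vectors $Z_k$, and the truncation \eqref{trunc} below. A larger $\beta$ means less regularization, and (H1) always holds with $\beta=1$ because $S_n\succeq S_0$.

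\section{The stochastic Newton algorithm}\label{sec:sna}

\subsection{Implementation of the SNA}

The SNA is \eqref{algo} with $\gamma_n=1/(n+c_\gamma')$, $c_\gamma'\ge0$, and $\vartheta_n=\theta_n$, started from an arbitrary $\theta_0\in\R^d$. When the increments of $S_n$ are sums of a bounded number of rank-one terms, the Sherman--Morrison formula updates $S_n^{-1}$ in $O(d^2)$ operations \cite{BGP,BG}.

\subsection{Convergence results for the SNA}

Our first result puts no condition on the curvature away from $\theta$.

\begin{theo}\label{th:sna}
Suppose that (A1), (A2a), (A2b) and (H0) hold, and that (H1) holds with $\beta<1-1/p$. Then $\theta_n\to\theta$ and $\Sb_n\to H$ almost surely, and
\begin{equation}\label{expsna}
\theta_n-\theta=-\frac1nH^{-1}\sum_{k=1}^n\psi_k+r_n
\end{equation}
with $(r_n)$ negligible. In particular,
\[
\sqrt n(\theta_n-\theta)\inlaw\mathcal N(0,H^{-1}\Sigma H^{-1}),\qquad
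\limsup_{n\to\infty}\frac{n\|\theta_n-\theta\|^2}{2\ln\ln n}=\lambda_{\max}(H^{-1}\Sigma H^{-1})\quad a.s.
\]
\end{theo}

The proof is in Appendix \ref{pf:sna}. Theorem \ref{th:sharp} will show that $1-1/p$ is optimal in this generality. However, the regularization can be dropped under two conditions on the mean curvature.
\begin{itemize}
\item[\textbf{(K1)}] $K(h)\succ0$ for every $h$.
\item[\textbf{(K2)}] There are $C_K\ge0$ and $c_K\in[0,2)$ such that $\|h-\theta\|^2_{K(h)}\le C_K+c_K\langle\nabla G(h),h-\theta\rangle$ for every $h$.
\end{itemize}
Condition (K1) is not uniform in $h$: the curvature may decay arbitrarily fast at infinity.

\begin{theo}\label{th:noreg}
Suppose that (A1) holds with $p\ge4$ and $\nu<1/2$, that (H0) holds with $R_k=0$, and that (A2a), (A2b), (K1) and (K2) hold. Then all the conclusions of Theorem \ref{th:sna} hold, for every $\theta_0$ and every $S_0\succ0$.
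\end{theo}

The proof is in Appendix \ref{pf:noreg}. It shows that the iterates visit a fixed compact set so often that the curvature collected there makes the steps square summable.

\section{The weighted averaged stochastic Newton algorithm}\label{sec:wasna}

\subsection{Implementation of the WASNA}

Let now $\gamma_n=c_\gamma(n+c_\gamma')^{-\gamma}$, with $c_\gamma>0$, $c_\gamma'\ge0$ and $\gamma\in(1/2,1)$. The WASNA runs \eqref{algo} and returns
\[
\theta_{n,\tau}=(1-\tau_n)\theta_{n-1,\tau}+\tau_n\theta_n,\qquad\theta_{0,\tau}=\theta_0.
\]
We allow both $\vartheta_n=\theta_{n,\tau}$ and $\vartheta_n=\theta_n$. Following \cite{BG}, the weights $\tau_n\in(0,1]$ satisfy
\begin{equation}\label{weights}
n\tau_n\to\tau>1/2,\qquad n(1-\tau_{n-1}/\tau_n)\to-1.
\end{equation}
Uniform and logarithmic weights have $\tau=1$. With $\tau_0=1$,
\[
\theta_{n,\tau}=\sum_{k=0}^n\kappa_{n,k}\theta_k,\qquad\kappa_{n,k}=\tau_k\prod_{j=k+1}^n(1-\tau_j).
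\]

\subsection{Convergence results}

The following theorem is our main result.

\begin{theo}\label{th:main}
Suppose that (A1), (A2), (H0) and (H1) hold with
\begin{equation}\label{range}
\beta\le\gamma\qquad\text{and}\qquad\beta<1-\frac1p-2\nu(1-\gamma).
\end{equation}
If $\beta=\gamma$, suppose also (K1). Then $\theta_n\to\theta$ and $\Sb_n\to H$ almost surely, and
\begin{equation}\label{expw}
\theta_{n,\tau}-\theta=-H^{-1}\sum_{k=1}^n\kappa_{n,k}\psi_k+r_n
\end{equation}
with $(r_n)$ negligible. Moreover,
\begin{gather}
\sqrt n(\theta_{n,\tau}-\theta)\inlaw\mathcal N\Big(0,\frac{\tau^2}{2\tau-1}H^{-1}\Sigma H^{-1}\Big),\label{clt}\\
\limsup_{n\to\infty}\frac{n\|\theta_{n,\tau}-\theta\|^2}{2\ln\ln n}=\frac{\tau^2}{2\tau-1}\lambda_{\max}(H^{-1}\Sigma H^{-1})\quad a.s.\label{lil}
\end{gather}
In particular, the WASNA is asymptotically efficient when $\tau=1$.
\end{theo}

The proof is in Appendix \ref{pf:main}. In the least favorable case $p=2$, $\nu=1/2$, the range \eqref{range} is $\beta<\gamma-1/2$, as in \cite{BG}, but no moment of order larger than $2/\gamma$ is needed. In every other case the range is strictly larger. If $\nu<1/2$ and (A1b) holds for all $p$, it is the whole interval $\beta\le\gamma$. Laws of the iterated logarithm for averaged first-order algorithms are classical under stronger moment assumptions; see \cite{Pel}.

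Most of the proof consists in showing that $\Sb_n^{-1}$ is in fact bounded. The limit theorems then follow from the next result, which does not use (H0).

\begin{theo}\label{th:local}
Suppose that (A1) and (A2) hold. Let $(S_n)$ be any adapted sequence of symmetric positive definite matrices such that, almost surely,
\begin{equation}\label{bv}
\lambda_{\max}(\Sb_n^{-1})=O(1)\qquad\text{and}\qquad\sum_{k=1}^n\|S_k-S_{k-1}\|=O(n).
\end{equation}
Then $\|\theta_n-\theta\|=o(n^{1/2-\gamma})$ almost surely, and \eqref{expw}, \eqref{clt} and \eqref{lil} hold.
\end{theo}

The proof is in Appendix \ref{pf:local}. If $S_n$ is nondecreasing, the sum in \eqref{bv} is at most $\operatorname{tr}S_n$. It then suffices that the spectrum of $\Sb_n$ stay in a random compact subset of $(0,\infty)$. For such estimates, the convergence of $\Sb_n$ and both moment conditions on its increments can be removed from \cite[Theorem 4.4]{BG}.

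We finally show that both constraints in \eqref{range} reflect actual failures.

\begin{theo}\label{th:sharp}
\begin{enumerate}
\item[(i)] There is a well-specified one-dimensional logistic model, with covariate uniform on $\{1,4\}$, with the following property. For all $1/2<\gamma<\beta<1$ and all values of the other tuning parameters, the WASNA with the truncation \eqref{trunc} and $\vartheta_n=\theta_{n,\tau}$ satisfies
\[
\lim_{\theta_0\to+\infty}\PP(\theta_{n,\tau}\to+\infty)=1.
\]
\item[(ii)] Let $p\ge2$ and $1-1/p<\beta<\gamma\le1$. There is a problem satisfying (A1) with this $p$ and $\nu=0$, (A2), (H0) and (H1), with $R_k=k^{-\beta}I_d$, $\gamma_n=n^{-\gamma}$ and $\vartheta_n=\theta_n$, for which $\|\theta_n\|$ and $\|\theta_{n,\tau}\|$ tend to infinity with probability at least $1/2$.
\end{enumerate}
\end{theo}

The proof is in Appendix \ref{pf:sharp}. Hence the critical exponent is exactly $\min\{\gamma,1-1/p\}$ when $\nu=0$ or $\gamma=1$. It is exactly $\gamma$, for any $\nu$, when (A1b) holds for all $p$. In (ii), $K$ agrees with $\nabla^2G$ at $\theta$, as (H0) requires, but not everywhere.

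\section{Applications}\label{sec:app}

In this section an observation is a pair $(X,Y)$, and $\E[XX^T]$ is finite and positive definite. The models are well specified, so that $\Sigma=H$.

\subsection{Logistic regression}

Let $Y\in\{0,1\}$ with $\PP(Y=1|X)=\pi(\theta^TX)$, where $\pi(t)=1/(1+\exp(-t))$. For the logistic loss,
\[
\nabla_hg=(\pi(h^TX)-Y)X,\qquad J=\pi'(h^TX)XX^T.
\]
The algorithm whose convergence was left open in \cite{BGP} updates the matrix first:
\begin{equation}\label{ekf}
\begin{aligned}
S_{n+1}&=S_n+\pi'(\theta_n^TX_{n+1})X_{n+1}X_{n+1}^T,\\
\theta_{n+1}&=\theta_n+S_{n+1}^{-1}X_{n+1}\big(Y_{n+1}-\pi(\theta_n^TX_{n+1})\big).
\end{aligned}
\end{equation}
The WASNA of \cite{BG} uses the truncated estimate
\begin{equation}\label{trunc}
S_n=S_0+\sum_{k=1}^n\max\big\{\pi'(\vartheta_{k-1}^TX_k),\,c_\beta k^{-\beta}\big\}X_kX_k^T,\qquad c_\beta>0,\quad\beta\in(0,1).
\end{equation}

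\begin{theo}\label{th:logit}
Let $\theta_0$ and $S_0\succ0$ be arbitrary.
\begin{enumerate}
\item[(i)] With no further moment assumption, algorithm \eqref{ekf} satisfies all the conclusions of Theorem \ref{th:sna}. In particular, $\sqrt n(\theta_n-\theta)$ converges in law to $\mathcal N(0,H^{-1})$.
\item[(ii)] If $\E\|X\|^4<\infty$, the same is true of the SNA with $R_k=0$.
\item[(iii)] If $\beta\le\gamma<1$ and $\E\|X\|^p<\infty$ for some $p\ge4$ with $p>1/(1-\beta)$, the WASNA based on \eqref{trunc} satisfies all the conclusions of Theorem \ref{th:main}.
\end{enumerate}
\end{theo}

By Theorem \ref{th:sharp}(i), the condition $\beta\le\gamma$ cannot be relaxed, even for bounded covariates.

\subsection{Softmax regression}

Consider $q$ classes with probabilities $\sigma_i(X,h)=\exp(h_i^TX)/\sum_{l=1}^q\exp(h_l^TX)$. We fix $h_q=0$ to make the model identifiable. With $\sigma=(\sigma_1,\ldots,\sigma_{q-1})^T$, the Hessian of the loss $-\ln\sigma_Y(X,h)$ is $J=(\operatorname{diag}(\sigma)-\sigma\sigma^T)\otimes XX^T$.

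\begin{theo}\label{th:soft}
Parts (ii) and (iii) of Theorem \ref{th:logit} hold for softmax regression, with the truncation in (iii) replaced by the Gaussian regularizer $R_k=c_\beta k^{-\beta}Z_kZ_k^T$.
\end{theo}

Both theorems are proved in Appendix \ref{pf:app}.

\section{Conclusion}

Stochastic Newton algorithms do not need their steps to be made square summable by design. For gradients bounded in $L^p$, the critical regularization exponent is $\min\{\gamma,1-1/p\}$, and the SNA for logistic or softmax regression needs no regularization.

Some cases remain open. We have not decided the boundary value $\beta=1-1/p$, and we do not know whether the term $2\nu(1-\gamma)$ in \eqref{range} is necessary. Also, Theorem \ref{th:sharp}(ii) concerns the class (H0) as a whole, so particular models may need fewer moments than \eqref{range} requires.

\appendix
\section{Proofs}\label{sec:proofs}

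The SNA is included in the notation as the case $\gamma=c_\gamma=1$. We write
\begin{gather*}
e_n=\theta_n-\theta,\qquad V_n=V(\theta_n),\qquad g_{n+1}=\nabla_hg(X_{n+1},\theta_n),\qquad\xi_{n+1}=g_{n+1}-\nabla G(\theta_n),\\
\Delta_n=S_n-S_{n-1},\qquad a_n=(n+1)\gamma_{n+1},\qquad A_n=a_nS_n^{-1}.
\end{gather*}
Thus $e_{n+1}=e_n-A_ng_{n+1}$. The sequence $a_n\sim c_\gamma n^{1-\gamma}$ is nondecreasing, and (H1) reads $\|A_n\|=O(n^{\beta-\gamma})$. The positive constants $c,C$ may change from line to line. In pathwise asymptotic statements, they and the constants in $O(\cdot)$ may be random. The auxiliary Lemmas \ref{lem:rs}--\ref{lem:weights} are in Appendix \ref{pf:tech}.

Convexity and (A2b) give
\begin{equation}\label{growth}
c\min\{\|h-\theta\|,\|h-\theta\|^2\}\le V(h)\le\langle\nabla G(h),h-\theta\rangle.
\end{equation}
Hence $\|h-\theta\|\le C(1+V(h))$ and $\|\nabla G(h)\|\ge c\min\{1,\|h-\theta\|\}$. By (A2a),
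\begin{equation}\label{descent}
V_{n+1}\le V_n-\|\nabla G(\theta_n)\|_{A_n}^2-\langle\nabla G(\theta_n),A_n\xi_{n+1}\rangle+\tfrac L2\|A_n\|^2\|g_{n+1}\|^2.
\end{equation}
This gives the consistency criterion used in \cite{BG}:
\begin{equation}\label{crit}
\|S_n\|=O(n)\ \text{ and }\ \sum_n\|A_n\|^2<\infty\ \text{ a.s.}\quad\Longrightarrow\quad\theta_n\to\theta\ \text{ a.s.}
\end{equation}
Indeed, by Lemma \ref{lem:rs}(a), $V_n$ converges and $\sum\gamma_{n+1}\|\nabla G(\theta_n)\|^2<\infty$, so the limit is $0$. Finally, under (H0), Lemma \ref{lem:rs}(b) gives
\begin{equation}\label{slln}
S_n=\sum_{k=0}^{n-1}K(\vartheta_k)+o(n),\qquad\text{hence}\qquad\sum_{k=1}^n\|\Delta_k\|\le\operatorname{tr}S_n=O(n)\quad a.s.
\end{equation}

\subsection{An a priori bound on the risk}\label{pf:apriori}

In this subsection we assume (A1), (A2a), (A2b), (H0) and (H1), with $\gamma\in(1/2,1]$. When the steps are not square summable, \eqref{descent} loses too much at each iteration. We show instead that the risk barely increases during a whole period in which $\det S_n$ does not double. There are only $O(\ln n)$ such periods before time $n$.

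Cutting time when a determinant doubles is a device from linear bandits \cite{APS}. Within a period, we prove a last-iterate estimate in the spirit of \cite{SZ,HLPR}, using a Moreau envelope as a Lyapunov function, as in \cite{DD}.

Fix $s\ge0$ and $\epsilon\in(0,1/2)$. For $m$ a power of $2$, define the $\F_m$-measurable quantities
\[
\ell=2\max\{V_m,m^s\},\quad\Gamma=C_g(1+\ell)^\nu,\quad\alpha=m^{\beta-\gamma+\epsilon},\quad\Lambda=m^{1/p+\epsilon},\quad B=\alpha\Gamma^2\Lambda.
\]

\begin{lem}\label{lem:block}
Almost surely, the following holds for all large $m$. If $m\le i<n\le2m$, and if $\det S_k\le2\det S_i$ and $V_k\le\ell$ for all $i\le k<n$, then
\begin{equation}\label{block}
\min\{V_n,\ell\}\le V_i-\frac{\|\nabla G(\theta_i)\|^2}{2L+4\|S_i\|/(a_m(n-i))}+152\,B\ln m.
\end{equation}
\end{lem}

\begin{proof}
Take $m$ so large that $2\le\Lambda\le m$. On the convex set $\{V\le\ell\}$, both $\|\nabla G\|$ and the $L^p$ norm of the stochastic gradient are at most $\Gamma$. Set $\hat g_{k+1}=g_{k+1}\one_{\{\|g_{k+1}\|\le\Gamma\Lambda\}}$. The probability that $V_k\le\ell$ and $\hat g_{k+1}\ne g_{k+1}$ for some $k\in[m,2m)$ is at most $m\Lambda^{-p}=m^{-p\epsilon}$. By the Borel--Cantelli lemma and (H1), almost surely for large $m$ and all $k\in[m,2m)$,
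\begin{equation}\label{good}
\|A_k\|\le\alpha,\qquad\text{and}\qquad\hat g_{k+1}=g_{k+1}\ \text{ whenever }V_k\le\ell.
\end{equation}
On $\{V_k\le\ell\}$ we also have $\|\E[\hat g_{k+1}|\F_k]-\nabla G(\theta_k)\|\le\Gamma\Lambda^{1-p}\le\Gamma\Lambda/m$.

\medskip\noindent\textbf{A nonincreasing metric.}
Fix deterministic integers $i\in[m,2m)$ and $N\in[1,4m]$. For $k\ge i$, set
\[
D_k=\frac{\det S_k}{\det S_i},\qquad\eta_k=\frac{a_k}{a_mD_k},\qquad Q_k=\eta_kA_k^{-1}=\frac{S_k}{a_mD_k},\qquad t_k=N-\sum_{l=i}^{k-1}\eta_l.
\]
All eigenvalues of $S_k^{-1}S_{k+1}$ are at least $1$, so the largest is at most their product. Therefore $Q_{k+1}\preceq Q_k$.

Call $k\in[i,2m)$ \emph{active} if $D_l\le2$, $V_l\le\ell$, $\|A_l\|\le\alpha$ and $t_{l+1}\ge\Lambda$ for all $l\in[i,k]$. This event belongs to $\F_k$. For active $k$, we have $\eta_k\in[1/2,2]$ and $\rho_k:=t_k/t_{k+1}\in[1,2]$.

\medskip\noindent\textbf{One step of the envelope.}
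Let
\[
\Phi_k(h,t)=\min_z\Big\{V(z)+\frac{\|h-z\|^2_{Q_k}}{2t}\Big\},
\]
so that $\Phi_{k+1}\le\Phi_k$. For active $k$, let $z_k$ be the minimizer in $\Phi_k(\theta_k,t_k)$, and put $y_k=\nabla G(z_k)$ and $q_k=\|y_k\|^2_{A_k}$. The optimality condition is $\theta_k-z_k=(t_k/\eta_k)A_ky_k$. Since $V(z_k)\le V_k\le\ell$ and $\nabla G$ is monotone,
\begin{equation}\label{prox}
q_k\le\alpha\Gamma^2,\qquad\|A_ky_k\|^2\le\alpha q_k,\qquad\langle A_ky_k,\nabla G(\theta_k)\rangle\ge q_k.
\end{equation}
Use $z_k$ as a candidate in $\Phi_k(\theta_{k+1},t_{k+1})$. Since
\[
\|\theta_{k+1}-z_k\|_{Q_k}^2=\frac{t_k^2}{\eta_k}q_k-2t_k\langle A_ky_k,g_{k+1}\rangle+\eta_k\|g_{k+1}\|^2_{A_k},
\]
we obtain
\begin{equation}\label{onestep}
\Phi_k(\theta_{k+1},t_{k+1})-\Phi_k(\theta_k,t_k)\le\rho_k\Big(\frac{q_k}2-\langle A_ky_k,g_{k+1}\rangle\Big)+\frac{\alpha\|g_{k+1}\|^2}{t_{k+1}}.
\end{equation}

\medskip\noindent\textbf{Concentration.}
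For active $k$, let $U_{k+1}$ be the right-hand side of \eqref{onestep} with $\hat g_{k+1}$ in place of $g_{k+1}$. Otherwise let $U_{k+1}=0$. For active $k$, \eqref{prox} gives $|U_{k+1}|\le4B$ and
\begin{align*}
\E[U_{k+1}|\F_k]&\le-\frac{q_k}2+\frac{2B}m+\frac B{t_{k+1}},\\
\E[U_{k+1}^2|\F_k]&\le3\Big(q_k^2+4\alpha\Gamma^2q_k+\frac{B\alpha\Gamma^2}{t_{k+1}}\Big)\le15Bq_k+\frac{3B^2}{t_{k+1}}.
\end{align*}
Apply the inequality $\exp(x)\le1+x+x^2$, valid for $|x|\le1$, to $x=U_{k+1}/(30B)$. The terms in $q_k$ cancel, and
\[
\E\Big[\exp\Big(\frac{U_{k+1}}{30B}\Big)\Big|\F_k\Big]\le\exp\Big(\frac1{15m}+\frac1{15t_{k+1}}\Big).
\]
For active $k$, the numbers $t_{k+1}$ are at least $2$ and at least $1/2$ apart, so their reciprocals sum to at most $2\ln m$. The exponents on the right therefore sum to at most $\ln m$. The maximal inequality for nonnegative supermartingales gives
\[
\PP\Big(\max_{i<n\le2m}\sum_{k=i}^{n-1}U_{k+1}\ge150B\ln m\Big)\le m^{-4}.
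\]
There are $4m^2$ pairs $(i,N)$. Hence, almost surely for large $m$, none of these events occurs.

\medskip\noindent\textbf{Conclusion.}
Take such an $m$, for which \eqref{good} also holds. Given $i,n$ as in the statement, choose $N=\lceil\Lambda+\sum_{k=i}^{n-1}\eta_k\rceil$. Then $(n-i)/2\le N\le4m$, every $k\in[i,n)$ is active, and $t_n\le2\Lambda$. Summing \eqref{onestep} gives
\[
\Phi_{n-1}(\theta_n,t_n)\le\Phi_i(\theta_i,N)+150B\ln m.
\]
The function $\min\{V,\ell\}$ is $\Gamma$-Lipschitz and $Q_{n-1}\succeq I_d/(2\alpha)$, so
\[
\Phi_{n-1}(\theta_n,t_n)\ge\min\{V_n,\ell\}+\min_{r\ge0}\Big\{\frac{r^2}{4\alpha t_n}-\Gamma r\Big\}\ge\min\{V_n,\ell\}-2B.
\]
Finally, let $u=(L+\|Q_i\|/N)^{-1}$. The candidate $z=\theta_i-u\nabla G(\theta_i)$ and (A2a) give $\Phi_i(\theta_i,N)\le V_i-\frac u2\|\nabla G(\theta_i)\|^2$. Since $Q_i=S_i/a_m$, this proves \eqref{block}.
\end{proof}

\begin{lem}\label{lem:apriori}
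If $s\ge0$ and $\beta-\gamma+1/p<(1-2\nu)s$, then $V_n=O(n^s)$ almost surely.
\end{lem}

\begin{proof}
Choose $\epsilon$ with $\beta-\gamma+1/p+4\epsilon\le(1-2\nu)s$. Since $\ell\ge m^s$, we have $B=O(m^{-2\epsilon}\ell)$.

Cut $[m,2m]$ into periods as follows. The first starts at $m$. A period starting at $i$ ends at the first $n>i$ such that $\det S_n>2\det S_i$ or $n=2m$, and the next one starts there. By \eqref{slln}, $\det S_{2m}/\det S_0=O(m^d)$, so there are $O(\ln m)$ periods. For large $m$, the error terms in \eqref{block} thus add up to at most $m^{-\epsilon}\ell<\ell/2$.

Suppose that $n\le 2m$ and $V_k\le\ell$ for $m\le k<n$. Chaining \eqref{block} gives $\min\{V_n,\ell\}\le V_m+m^{-\epsilon}\ell<\ell$. By induction,
\begin{equation}\label{dyadic}
V_n\le V_m+m^{-\epsilon}\ell\qquad(m\le n\le2m).
\end{equation}
Hence $v_m=\max\{1,m^{-s}V_m\}$ satisfies $v_{2m}\le(1+2m^{-\epsilon})v_m$ for large $m$. It is therefore bounded along the powers of $2$, and \eqref{dyadic} concludes the proof.
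\end{proof}

\subsection{Proof of Theorem \ref{th:sna}}\label{pf:sna}

Since $\gamma=1$ and $\beta<1-1/p$, Lemma \ref{lem:apriori} applies with $s=0$. In particular $\ell$ stays bounded. List the endpoints of the periods of all dyadic blocks as $i_0<i_1<\cdots$. Since $\|S_i\|=O(i)$ and $i_{r+1}-i_r\le i_r$, inequality \eqref{block} gives, for large $r$,
\[
V_{i_{r+1}}\le V_{i_r}-c\,\frac{i_{r+1}-i_r}{i_r}\|\nabla G(\theta_{i_r})\|^2+b_r,\qquad b_r\geq 0,\quad\sum_rb_r<\infty.
\]
Thus $V_{i_r}$ converges. As $\sum_r(i_{r+1}-i_r)/i_r=\infty$, we also have $\liminf_r\|\nabla G(\theta_{i_r})\|=0$, so the limit is $0$. By \eqref{dyadic}, $\theta_n\to\theta$. By \eqref{slln}, $\Sb_n\to H$. The next lemma, with $\varrho_n=0$, gives \eqref{expsna}. The limit theorems follow from Lemma \ref{lem:weights}(b) with $\tau_n=1/n$. \qed

\begin{lem}\label{lem:sna}
Assume (A1), (A2a) and (A2b). Let $(\theta_n,S_n)$ be adapted, with
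\[
e_{n+1}=e_n-(n+1+c_\gamma')^{-1}\Sb_n^{-1}g_{n+1}+\varrho_{n+1}.
\]
If $\theta_n\to\theta$, $\Sb_n\to H$ and $\sum_{k\le n}k\|\varrho_k\|=o(\sqrt n)$ almost surely, then \eqref{expsna} holds.
\end{lem}

\begin{proof}
Set
\[
\zeta_{n+1}=\big(\Sb_n^{-1}\xi_{n+1}-H^{-1}\psi_{n+1}\big)\one_{\{\|e_n\|\le r_0,\ \|\Sb_n^{-1}\|\le2\|H^{-1}\|\}},\qquad M_n=\sum_{k=1}^n(H^{-1}\psi_k+\zeta_k).
\]
By (A1c) and uniform integrability, $\nabla_hg(X,\cdot)$ is continuous at $\theta$ in $L^2$. So the martingale differences $\zeta_k$ satisfy the hypotheses of Lemma \ref{lem:dom}(b), and $n^{-1}\sum_{k\le n}\zeta_k$ is negligible. Consequently $\E\|M_n\|=O(\sqrt n)$, and $M_n=O(\sqrt{n\ln\ln n})$ almost surely.

Let $y_n=(n+c_\gamma')e_n+M_n-\sum_{k\le n}(k+c_\gamma')\varrho_k$. For large $n$,
\[
y_{n+1}-y_n=e_n-\Sb_n^{-1}\nabla G(\theta_n)=o(\|e_n\|).
\]
For each $\delta\in(0,1/4)$, we thus have eventually
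\[
\|y_{n+1}\|\le\Big(1+\frac1{4n}\Big)\|y_n\|+\frac\delta n\big(\|M_n\|+\sqrt n\big).
\]
Iterating gives $\|y_n\|\le O(n^{1/4})+\delta U_n$, where $U_n=n^{1/4}\sum_{k=1}^{n-1}k^{-5/4}(\|M_k\|+\sqrt k)\ge c\sqrt n$. Hence $y_n=o(U_n)$ almost surely. Since $\E U_n=O(\sqrt n)$ and $U_n=O(\sqrt{n\ln\ln n})$ almost surely, $y_n/n$ is negligible. This proves \eqref{expsna}.
\end{proof}

\subsection{Proof of Theorem \ref{th:noreg}}\label{pf:noreg}

We use $W_n=\|e_n\|_{S_n}^2$, the Lyapunov function of recursive least squares \cite{LW} and of the online Newton step \cite{HAK}. Choose $\delta>0$ with $(1+\delta)c_K<2$. Since $a_n\le1$ and $\|A_n\|\le\|S_0^{-1}\|$,
\begin{align*}
W_{n+1}&=\|e_{n+1}\|^2_{S_n}+\|e_{n+1}\|^2_{\Delta_{n+1}}\\
&\le W_n-2a_n\langle g_{n+1},e_n\rangle+(1+\delta)\|e_n\|^2_{\Delta_{n+1}}+C(1+\|\Delta_{n+1}\|)\|g_{n+1}\|^2,
\end{align*}
with $C$ deterministic. As $p\ge4$, the Cauchy--Schwarz inequality bounds the conditional mean of the last term by $C(1+V_n)^{2\nu}$. Using (K2), \eqref{growth} and $a_n\to1$, we get
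\[
\E[W_{n+1}|\F_n]\le W_n-cV_n+C(1+V_n)^{2\nu}
\]
beyond a deterministic index. Since $2\nu<1$, there is a deterministic $M$ such that, beyond this index,
\begin{equation}\label{drift}
\E[W_{n+1}|\F_n]\le W_n-1+C\one_{\{V_n\le M\}}.
\end{equation}

Let $N_n=1+\sum_{k=0}^n\one_{\{V_k\le M\}}$, which is $\F_n$-measurable and nondecreasing. Then
\[
\E\Big[\frac{W_{n+1}}{N_n^{3/2}}\Big|\F_n\Big]\le\frac{W_n}{N_{n-1}^{3/2}}+C\,\frac{N_n-N_{n-1}}{N_n^{3/2}}-\frac1{N_n^{3/2}}.
\]
The middle term is summable on every path. Lemma \ref{lem:rs}(a) gives $\sum_nN_n^{-3/2}<\infty$ almost surely, and in particular $N_n\to\infty$. By Lemma \ref{lem:rs}(b),
\begin{equation}\label{visits}
S_{n+1}\succeq\sum_{k=0}^n\one_{\{V_k\le M\}}J(X_{k+1},\theta_k)=\sum_{k=0}^n\one_{\{V_k\le M\}}K(\theta_k)+o(N_n).
\end{equation}
The set $\{V\le M\}$ is compact, so (K1) gives $S_{n+1}\succeq cN_nI_d$ for large $n$. Therefore
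\begin{equation}\label{threehalf}
\sum_n\|S_n^{-1}\|^{3/2}<\infty\quad a.s.
\end{equation}
Now \eqref{crit} and \eqref{slln} give $\theta_n\to\theta$ and $\Sb_n\to H$. Lemmas \ref{lem:sna} and \ref{lem:weights}(b) conclude the proof. \qed

\subsection{Proof of Theorem \ref{th:main}}\label{pf:main}

The second condition in \eqref{range} reads $\beta-\gamma+1/p<(1-2\nu)(1-\gamma)$. By Lemma \ref{lem:apriori}, there is $s\in[0,1-\gamma)$ such that $V_n$ and $\|e_n\|$ are $O(n^s)$ almost surely. Let $T_n=\sum_{k=0}^{n-1}(1+V_k)$. It is $\F_{n-1}$-measurable, and $n\le T_n=O(n^2)$. We first show that $T_n=O(n)$.

We have
\[
2\langle g_k,e_{k-1}\rangle=\|e_{k-1}\|^2_{A_{k-1}^{-1}}-\|e_k\|^2_{A_{k-1}^{-1}}+\|g_k\|^2_{A_{k-1}},\qquad A_k^{-1}-A_{k-1}^{-1}\preceq\frac{\Delta_k}{a_k}.
\]
Summing and using \eqref{growth},
\begin{equation}\label{regret}
2(T_n-n)\le\|e_0\|^2_{A_0^{-1}}-2\sum_{k=1}^n\langle\xi_k,e_{k-1}\rangle+\sum_{k=1}^n\frac{\|\Delta_k\|\|e_k\|^2}{a_k}+\sum_{k=1}^n\|A_{k-1}\|\|g_k\|^2.
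\end{equation}
We apply Lemma \ref{lem:rs}(b) repeatedly, recalling that $\sum_k(T_k-T_{k-1})T_k^{-1-\delta}<\infty$ for every $\delta>0$.

\medskip\noindent\textbf{Bounding the first sum.}
Its terms are martingale differences with conditional variances $O((1+V_{k-1})^3)=O((T_k-T_{k-1})T_k^{2s})$. Since $2s<1$, the sum is $o(T_n)$.

\medskip\noindent\textbf{Bounding the second sum.}
With $\delta=1-\gamma-s>0$, its terms are $O(k^{-\delta}\|\Delta_k\|\|e_k\|)$. Since $\|A_k\|=O(1)$, the Cauchy--Schwarz inequality gives
\[
\E\big[k^{-\delta}\|\Delta_k\|\|e_k\|\,\big|\,\F_{k-1}\big]=O\big(k^{-\delta}(1+V_{k-1})\big)=O\big((T_k-T_{k-1})T_k^{-\delta/2}\big).
\]
So this sum is also $o(T_n)$.

\medskip\noindent\textbf{Bounding the third sum.}
If $\beta<\gamma$, the same argument with $\delta=\gamma-\beta$ shows that it is $o(T_n)$. Then \eqref{regret} gives $T_n/n\to1$.

If $\beta=\gamma$, then $(1-2\nu)(1-\gamma)>1/p$. Hence $\nu<1/2$ and $p':=2/(1-2\nu)<p$. The variables $U_k=\|g_k\|(1+V_{k-1})^{-\nu}$ have bounded conditional moments of order $p$, so $\sum_{k\le n}U_k^{p'}=O(n)$ by Markov's inequality and Lemma \ref{lem:dom}(a). By H\"older's inequality,
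\[
\sum_{k=1}^n\|g_k\|^2\le T_n^{2\nu}\Big(\sum_{k=1}^nU_k^{p'}\Big)^{1-2\nu}=O(T_n^{2\nu}n^{1-2\nu}).
\]
Then \eqref{regret} gives $T_n=O(n)$.

\medskip\noindent\textbf{Conclusion.}
The Ces\`aro means of $V_k$ tend to $0$ if $\beta<\gamma$, and are bounded if $\beta=\gamma$. By Jensen's inequality and Lemma \ref{lem:weights}(a), $V(\theta_{n,\tau})$ tends to $0$ in the first case and is bounded in the second.

Consequently, for either choice of $(\vartheta_k)$ and all large $n$, at least half of $\vartheta_0,\ldots,\vartheta_{n-1}$ lie in a set on which $K\succeq cI_d$. If $\beta<\gamma$, this set is a small ball around $\theta$. If $\beta=\gamma$, it is a random compact set and we use (K1). By \eqref{slln}, both conditions in \eqref{bv} hold. Theorem \ref{th:local}, proved next, gives $\theta_n\to\theta$ and \eqref{expw}--\eqref{lil}. Then \eqref{slln} gives $\Sb_n\to H$. \qed

\subsection{Proof of Theorem \ref{th:local}}\label{pf:local}

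By \eqref{bv}, $cn^{-\gamma}I_d\preceq A_n\preceq Cn^{-\gamma}I_d$. By \eqref{crit}, $\theta_n\to\theta$. Hence $\|\nabla G(\theta_n)\|^2_{A_n}\ge cn^{-\gamma}V_n$ for large $n$.

\medskip\noindent\textbf{A summability estimate.}
Let $r\in(1-\gamma,\gamma)$. By \eqref{descent},
\[
\E[(n+1)^{\gamma-r}V_{n+1}|\F_n]\le n^{\gamma-r}V_n-P_n+C(n+1)^{\gamma-r}\|A_n\|^2(1+V_n),
\]
where $P_n=(n+1)^{\gamma-r}\|\nabla G(\theta_n)\|^2_{A_n}-((n+1)^{\gamma-r}-n^{\gamma-r})V_n$. The last term is $O(n^{-\gamma-r})$, hence summable. For large $n$, $P_n\ge cn^{-r}V_n$, so the negative part of $P_n$ is summable too. Lemma \ref{lem:rs}(a) gives
\begin{equation}\label{sumV}
\sum_nn^{-r}V_n<\infty\quad a.s.\qquad\text{for every }r>1-\gamma.
\end{equation}

\medskip\noindent\textbf{Rate of convergence of $\theta_n$.}
Let $U_n=n^{2\gamma-1}V_n$. By \eqref{descent}, for large $n$,
\[
U_{n+1}\le(1-cn^{-\gamma})U_n+\mu_{n+1}+\frac Cn\|g_{n+1}\|^2,\qquad\mu_{n+1}=-(n+1)^{2\gamma-1}\langle\nabla G(\theta_n),A_n\xi_{n+1}\rangle.
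\]
The martingale differences $\mu_{n+1}$ have conditional variances $O(n^{2\gamma-2}V_n)$. These are summable by \eqref{sumV}, so $\sum\mu_n$ converges. Apply Lemma \ref{lem:dom}(a) to $\|g_{n+1}\|^2\one_{\{\|e_n\|\le r_0\}}$. It gives $\|g_{n+1}\|^2=M_{n+1}-M_n+O(1)$ with $M_n=o(n)$. Thus $y_n=CM_n/n-\sum_{k>n}\mu_k$ tends to $0$, and
\[
U_{n+1}\le(1-cn^{-\gamma})U_n+y_{n+1}-y_n+O(1/n).
\]
Since $\gamma<1$, this implies $U_{n+1}-y_{n+1}\le(1-cn^{-\gamma})(U_n-y_n)+o(n^{-\gamma})$. Hence $\limsup(U_n-y_n)\le0$ and $U_n\to0$. In other words, $\|e_n\|=o(n^{1/2-\gamma})$, that is, $\|e_n\|/a_n=o(n^{-1/2})$.

\medskip\noindent\textbf{The linear expansion.}
As in \cite{BG,GW,AH}, we sum $g_{k+1}=S_k(e_k-e_{k+1})/a_k$ by parts:
\[
\sum_{k=1}^ng_k=\frac{S_0e_0}{a_0}-\frac{S_{n-1}e_n}{a_{n-1}}+\sum_{k=1}^{n-1}\Big(\frac{S_k}{a_k}-\frac{S_{k-1}}{a_{k-1}}\Big)e_k.
\]
Since $a_k/a_{k-1}=1+O(1/k)$, the $k$-th term of the last sum is $(1+\|\Delta_k\|)\,o(k^{-1/2})$. By \eqref{bv}, $\sum_{k\le n}g_k=o(\sqrt n)$ almost surely.

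Let $\zeta_{k+1}=(\xi_{k+1}-\psi_{k+1})\one_{\{\|e_k\|\le r_0\}}$. By (A2c), for large $k$,
\[
g_{k+1}=He_k+\psi_{k+1}+\zeta_{k+1}+O(V_k).
\]
By \eqref{sumV} with $r=1/2$ and Kronecker's lemma, $\sum_{k\le n}V_k=o(\sqrt n)$. Therefore $\sum_{k=1}^n(He_k+\psi_k+\zeta_k)=o(\sqrt n)$, and Lemma \ref{lem:weights}(a) gives
\[
H(\theta_{n,\tau}-\theta)=-\sum_{k=1}^n\kappa_{n,k}\psi_k-\sum_{k=1}^n\kappa_{n,k}\zeta_k+o(n^{-1/2})\quad a.s.
\]
By (A1c), Lemma \ref{lem:dom}(b) applies to $(\zeta_k)$. With Lemma \ref{lem:weights}(a), it shows that $\sum_k\kappa_{n,k}\zeta_k$ is $o(\sqrt{\ln\ln n/n})$ almost surely, and that its second moment $\sum_k\kappa_{n,k}^2\E\|\zeta_k\|^2$ is $o(1/n)$. This proves \eqref{expw}. Lemma \ref{lem:weights}(b) gives \eqref{clt} and \eqref{lil}. \qed

\subsection{Proof of Theorem \ref{th:sharp}}\label{pf:sharp}

\subsubsection{Divergence for $\beta>\gamma$}

Let $X$ be uniform on $\{1,4\}$, and let the true parameter $\theta>0$ be large. Put $Z=X(2Y-1)$ and $\epsilon=\PP(Z<0)$. Then $\epsilon\to0$ as $\theta\to\infty$, while $\PP(Z=-1)\ge\epsilon/2$ and $\PP(Z=4)\ge1/4$. The recursion is
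\[
\theta_{n+1}=\theta_n+A_nZ_{n+1}\pi(-Z_{n+1}\theta_n).
\]
Each step has the sign of $Z_{n+1}$ and size at most $A_n|Z_{n+1}|$. Its size is at least $A_n|Z_{n+1}|/2$ when $Z_{n+1}\theta_n\le0$.

We first study the auxiliary recursion in which the truncation is always active, namely $S_n=S_0+c_\beta\sum_{k\le n}k^{-\beta}X_k^2$, started from $\theta_0\ge0$. Let $b=\beta-\gamma>0$. The steps $A_n$ do not depend on $\theta_0$, and $A_n\sim c_*n^b$ almost surely for a constant $c_*>0$. Since $1\le X^2\le16$, we also have, deterministically for large $n$,
\[
cn^b\le A_n\le Cn^b,\qquad A_{n+1}/A_n=1+O(1/n),\qquad\max_{k\le n}A_k\le17A_n.
\]

\medskip\noindent\textbf{A lower bound.}
A downward step from a point $\theta_k<-2\ln n$ has size at most $4A_kn^{-2}$. Considering the last $k\le n$ with $\theta_k\ge-2\ln n$, we get $\theta_n\ge-2\ln n-68(1+1/n)A_n$. So $x_n:=\theta_n/A_n\ge-70$ beyond a deterministic index.

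\medskip\noindent\textbf{A positive mean.}
Let $T=\lceil1/\epsilon\rceil$. Take $n$ so large that $A_n,\ldots,A_{n+T}$ differ by less than one percent. In this window, a run of forty values $Z=4$ makes $x$ nonnegative. So $x_{n+T}\ge0$ unless the last $\lfloor\sqrt T\rfloor$ values of $Z$ contain a negative value or contain no such run. The probability of this exception tends to $0$ with $\epsilon$.

Consider next the pattern made of forty $4$'s followed by $-1$ and $4$. Whenever it occurs, $x$ reaches $[1/3,\infty)$. Indeed, if $0\le x<1/3$ after the run, the value $-1$ sends the iterate $\theta_k$ into $[-A_k,0]$, and the last step adds at least $2A_{k+1}$. The pattern has probability at least $4^{-41}\epsilon/2$, and the window contains $\lfloor T/42\rfloor$ disjoint slots for it. For small $\epsilon$, $x$ therefore reaches $[1/3,\infty)$ with conditional probability at least a universal constant $c_1>0$.

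After the first time it does so, with probability at least $(1-\epsilon)^T\ge1/4$ there is no downward step until time $n+T$. In that case $x_{n+T}\ge1/4$. Set $y_k=\min\{x_k,1\}\in[-70,1]$. We can now fix $\theta$, independently of all tuning parameters, so that
\[
\E[y_k|\F_{k-T}]\ge c_1/32\qquad\text{for all }k\ge n_0,
\]
where $n_0$ is deterministic and does not depend on $\theta_0\ge0$.

\medskip\noindent\textbf{Conclusion.}
Since $\theta_k\ge A_ky_k$,
\[
\theta_{n,\tau}\ge c_*\sum_{k=n_0}^n\kappa_{n,k}k^by_k-o(n^b)\quad a.s.,
\]
with an error term that does not depend on $\theta_0$. By Lemma \ref{lem:weights}(a), $\sum_{k=n_0}^n\kappa_{n,k}k^b\ge cn^b$ and $\sum_k\kappa_{n,k}^2k^{2b}=O(n^{2b-1})$. Along each residue class modulo $T$, the variables $y_k-\E[y_k|\F_{k-T}]$ are bounded martingale differences. The Azuma--Hoeffding inequality thus gives constants $c_2,c_3>0$ such that, for large $n$,
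\[
\PP\Big(\sum_{k=n_0}^n\kappa_{n,k}k^by_k<c_2n^b\Big)\le T\exp(-c_3n).
\]
Hence the event $\{\theta_{n,\tau}\ge c_*c_2n^b/2\text{ for all }n\ge N\}$ has probability tending to $1$ as $N\to\infty$, uniformly in $\theta_0\ge0$. If $N$ is large, then on this event
\[
\pi'(\theta_{n,\tau}X_{n+1})\le\exp(-\theta_{n,\tau})\le c_\beta(n+1)^{-\beta}\qquad(n\ge N).
\]
The same bound holds for $n<N$ once $\theta_0$ is large, because the first $N$ steps are deterministically bounded. The truncation is then always active, so the WASNA coincides with the auxiliary recursion. This proves (i). \qed

\subsubsection{Divergence for $\beta>1-1/p$}

In this example, a rare large gradient throws one coordinate far away. The Hessian estimate then grows in that direction and holds the coordinate there until another one is thrown still farther.

\medskip\noindent\textbf{Construction.}
Choose $\delta\in(0,1/p)$ and then the dimension $d$ so that
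\[
\lambda:=1/p-\delta+\beta-\gamma>(1+\delta)(1-\gamma),\qquad(1+\delta)^{d-1}(1-\beta)>1.
\]
Let $n_j=\exp((1+\delta)^j)$ and $x_j=n_j^{1/p-\delta}$. Index the coordinates and the basis vectors $u_j$ modulo $d$. For each $j>j_0$, let $X=x_ju_j$ with probability $1/n_j$, and let $X=0$ otherwise. Then $\E\|X\|^p<\infty$, and $\E\|X\|\le1/4$ for large $j_0$. Define
\[
g(x,h)=\sum_{i=1}^d\sqrt{1+h_i^2}-\langle x-\E X,h\rangle,\qquad J(x,h)=\operatorname{diag}\Big(\big(1+h_i-\max_lh_l\big)_+\Big)_{1\le i\le d}.
\]
Take $S_0=I_d$, $R_k=k^{-\beta}I_d$ and $\theta_0=n_{j_0}^\lambda u_{j_0}$. All the stated assumptions hold, with $\theta=0$ and $H=I_d$. The matrix $A_n$ is diagonal, with entries $A_n^i\le C(n+1)^{\beta-\gamma}$, and
\[
\theta_{n+1}^i=\theta_n^i+A_n^i\Big(X_{n+1}^i-\E X^i-\frac{\theta_n^i}{\sqrt{1+(\theta_n^i)^2}}\Big).
\]
Downward steps are at most $2A_n^i$, and a coordinate below $-1$ moves upward. So all coordinates stay above $-C$. In this subsection, the constants and the terms $o(1)$, as $j\to\infty$, are deterministic and do not depend on $j_0$.

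For $j>j_0$, let $T_j$ be the first $n$ with $X_n=x_ju_j$, and put $T_j=0$ for $j\le j_0$. With probability at least $1-\sum_{j>j_0}2j^{-2}$,
\begin{equation}\label{times}
n_j/j^2\le T_j\le j^2n_j\qquad\text{for all }j>j_0.
\end{equation}
For large $j_0$, this implies that $(T_j)_{j\ge j_0}$ is increasing.

\medskip\noindent\textbf{An upper bound.}
Fix $j\ge j_0$ and $i\not\equiv j$. On \eqref{times}, the nonzero values of $X^i$ observed before $T_{j+1}$ are of the form $x_l$ with $l<j$, and $x_l$ does not appear before time $n_l/l^2$. Hence $A_k^iX_{k+1}^i\le B_j$ whenever $k+1<T_{j+1}$, for a deterministic $B_j=n_{j-1}^{\lambda+o(1)}$. We may take $B_j$ larger than $1$, $\theta_0^i$ and all $A_k^i$. Let
\[
U_n=\exp(\theta_n^i/B_j)\,\one_{\{A_k^iX_{k+1}^i\le B_j\text{ for all }k<n\}}.
\]
If $\theta_n^i\ge1$, the inequality $\exp(x)\le1+2x$ on $[0,1]$ gives
\[
\E[U_{n+1}|\F_n]\le U_n\exp\Big(\frac{A_n^i}{B_j}\Big(2\E X^i-\frac1{\sqrt2}\Big)\Big)\le U_n.
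\]
If $\theta_n^i<1$, then $U_{n+1}\le\exp(3)$. So $\E[U_{n+1}|\F_n]\le U_n+\exp(3)$ in all cases, and the maximal inequality gives $\PP(\max_{n\le N}U_n\ge N^2)\le C/N$. Take $N=\lceil(j+1)^2n_{j+1}\rceil$ and sum over $i$ and $j$. For large $j_0$, with probability at least $1/2$, both \eqref{times} and the following bound hold:
\begin{equation}\label{others}
\theta_n^i\le n_{j-1}^{\lambda+o(1)}\qquad\text{for all }j\ge j_0,\ i\not\equiv j,\ n<T_{j+1}.
\end{equation}

\medskip\noindent\textbf{Conclusion.}
On this event, we show by induction on $n$ that, for $T_j\le n<T_{j+1}$, coordinate $j$ is at least $n_j^{\lambda+o(1)}$. By \eqref{others}, it then exceeds every other coordinate by at least $1$, so that $J(\cdot,\theta_n)=u_ju_j^T$.

Let $j>j_0$. By the induction hypothesis, $J$ has added nothing to the $j$-th diagonal entry of $S$ between times $T_{j-d+1}$ and $T_j$. At time $T_j-1$, this entry is therefore at most $1+T_{j-d+1}+CT_j^{1-\beta}=n_j^{1-\beta+o(1)}$, by the choice of $d$. Hence
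\[
\theta_{T_j}^j\ge x_jT_j^{1-\gamma}n_j^{\beta-1+o(1)}-C=n_j^{\lambda+o(1)}.
\]
For $j=j_0$, the same lower bound holds by the choice of $\theta_0$. As long as coordinate $j$ leads by at least $1$, the $j$-th entry of $S_n$ is at least $1+n-T_j$. The total decrease of this coordinate before $T_{j+1}$ is thus at most
\[
2T_{j+1}^{1-\gamma}(1+\ln T_{j+1})=n_j^{(1+\delta)(1-\gamma)+o(1)}.
\]
Since $\lambda>(1+\delta)(1-\gamma)$, the induction closes for large $j_0$. As $\lambda>0$ and all coordinates stay above $-C$, the sum of the coordinates of $\theta_n$ tends to $+\infty$. So does that of $\theta_{n,\tau}$, which proves (ii). \qed

\subsection{Proofs of Theorems \ref{th:logit} and \ref{th:soft}}\label{pf:app}

\noindent\textbf{Verifying the assumptions.}
Both losses are smooth and convex, and their derivatives of order $k\in\{1,2,3\}$ are bounded by $C\|X\|^k$. Thus (A1) holds with $\nu=0$ whenever $\E\|X\|^p<\infty$. Second moments give $G\in C^2$, $K=\nabla^2G$ and (A2a). Fourth moments give (A2c) and (H0). The factors $\pi'$ and $\operatorname{diag}(\sigma)-\sigma\sigma^T$ are positive definite, so $\E[XX^T]\succ0$ gives (K1) and (A2b).

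In the softmax model, of which the logistic model is the case $q=2$, $h^TJh$ is the variance of $v_i=h_i^TX$ under $(\sigma_1,\ldots,\sigma_q)$. With $v^*=\max_iv_i$,
\[
h^TJh\le\sum_{i=1}^q\sigma_i(v^*-v_i)^2\le\sum_{i=1}^q\exp(v_i-v^*)(v^*-v_i)^2\le q.
\]
Therefore $\|h-\theta\|^2_{K(h)}\le2q+2\|\theta\|^2\E\|X\|^2$, which is (K2) with $c_K=0$.

The truncation \eqref{trunc} corresponds to $0\preceq R_k\preceq c_\beta k^{-\beta}X_kX_k^T$. As in \cite{BGP}, it gives (H1), because $n^{\beta-1}\sum_{k\le n}k^{-\beta}X_kX_k^T\to\E[XX^T]/(1-\beta)$ almost surely. The Gaussian regularizer is treated in the same way. Parts (ii) and (iii) now follow, for both models, from Theorems \ref{th:noreg} and \ref{th:main}.

\medskip\noindent\textbf{Proof of Theorem \ref{th:logit}(i).}
For \eqref{ekf}, the function $W_n=\|e_n\|^2_{S_n}$ satisfies the identity
\[
W_{n+1}=W_n+\|e_n\|^2_{\Delta_{n+1}}-2\langle g_{n+1},e_n\rangle+\|g_{n+1}\|^2_{S_{n+1}^{-1}}.
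\]
The last term is at most $\|S_0^{-1}\|\|X_{n+1}\|^2$. So $\E[W_{n+1}|\F_n]\le W_n-2V_n+C$, and \eqref{drift} holds under second moments alone.

Let $\{V\le M\}$ be contained in the ball of radius $\rho>0$ around the origin. On this set, $J\succeq\pi'(\rho\|X\|)XX^T$, which is a bounded random matrix with positive definite mean. Using it in place of $J$ in \eqref{visits} gives \eqref{threehalf}. Since $\|J\|\le\|X\|^2$, \eqref{slln} still holds, by Lemma \ref{lem:dom}(a).

Write $e_{n+1}=e_n-S_n^{-1}g_{n+1}+\varrho_{n+1}$, where $\varrho_{n+1}=(S_n^{-1}-S_{n+1}^{-1})g_{n+1}$. Then
\[
\|\varrho_{n+1}\|\le\min\big\{\|S_n^{-1}\|\|X_{n+1}\|,\ \|S_n^{-1}\|^2\|X_{n+1}\|^3\big\}\le\|S_n^{-1}\|^{3/2}\|X_{n+1}\|^2.
\]
Since $\nabla G$ is bounded and $\|e_{n+1}-e_n\|\le\|S_n^{-1}\|\|X_{n+1}\|$, (A2a) gives
\[
\E[V_{n+1}|\F_n]\le V_n-\|\nabla G(\theta_n)\|^2_{S_n^{-1}}+C\|S_n^{-1}\|^{3/2}.
\]
The argument for \eqref{crit} shows that $\theta_n\to\theta$, and then $\Sb_n\to H$. Finally, $\|X_k\|=o(\sqrt k)$ almost surely, so $k\|\varrho_k\|=O(\|X_k\|^3/k)=\|X_k\|^2o(k^{-1/2})$. By the law of large numbers, $\sum_{k\le n}k\|\varrho_k\|=o(\sqrt n)$. Lemmas \ref{lem:sna} and \ref{lem:weights}(b) conclude the proof. \qed

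\subsection{Technical lemmas}\label{pf:tech}

Part (a) of the first lemma is the Robbins--Siegmund theorem. Part (b) follows from it, from the convergence of martingales with summable conditional variances, and from Kronecker's lemma; see \cite[Chapter 1]{Duf}.

\begin{lem}\label{lem:rs}
\begin{enumerate}
\item[(a)] Let $U_n,b_n,c_n,d_n$ be finite, nonnegative and adapted, with $\E[U_{n+1}|\F_n]\le(1+b_n)U_n+c_n-d_n$ and $\sum(b_n+c_n)<\infty$ almost surely. Then, almost surely, $U_n$ converges to a finite limit and $\sum d_n<\infty$.
\item[(b)] Let $T_n>0$ be $\F_{n-1}$-measurable and nondecreasing, with $T_n\to\infty$, and let $(U_n)$ be adapted. Then $\sum_{k\le n}U_k=o(T_n)$ almost surely in each of the following cases: $U_k\ge0$ and $\sum\E[U_k|\F_{k-1}]/T_k<\infty$ almost surely; or $\E[U_k|\F_{k-1}]=0$ and $\sum\E[\|U_k\|^2|\F_{k-1}]/T_k^2<\infty$ almost surely.
\end{enumerate}
\end{lem}

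The second lemma adapts two classical truncation arguments. The one for (b) is that of de Acosta \cite{dA}.

\begin{lem}\label{lem:dom}
Let $(\zeta_k)$ be adapted. Suppose that $\PP(\|\zeta_k\|>t|\F_{k-1})\le C\,\PP(F>t)$ for all $k$ and $t\ge0$, where $C$ is deterministic and $F\ge0$ is a random variable.
\begin{enumerate}
\item[(a)] If $\E F<\infty$, then $\sum_{k\le n}(\zeta_k-\E[\zeta_k|\F_{k-1}])=o(n)$ almost surely.
\item[(b)] If $\E F^2<\infty$, $\E[\zeta_k|\F_{k-1}]=0$ and $\E[\|\zeta_k\|^2|\F_{k-1}]\to0$ almost surely, then $\E\|\zeta_k\|^2\to0$, and $\sum_{k\le n}\zeta_k=o(\sqrt{n\ln\ln n})$ almost surely.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $\zeta_k$ is real valued.

(a) Truncate $\zeta_k$ at level $k$. Since $\sum\PP(F>k)<\infty$, only finitely many terms change. The conditional means change by at most $C\E[F\one_{\{F>k\}}]$, which tends to $0$. Since $\sum k^{-2}\E[\min\{F,k\}^2]<\infty$, Lemma \ref{lem:rs}(b) applies to the centered truncated variables.

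(b) The first claim follows by dominated convergence. For the second, fix $\delta>0$ and, for large $k$, truncate at level $c_k=\delta\sqrt{k/\ln\ln k}$. The sum of $(k\ln\ln k)^{-1/2}$ over $\{k:c_k<x\}$ is $O(x)$. Therefore
\[
\sum_k\frac{\E[F\one_{\{F>c_k\}}]}{\sqrt{k\ln\ln k}}<\infty.
\]
By Kronecker's lemma, the discarded parts and their conditional means contribute $o(\sqrt{n\ln\ln n})$.

Let $M_n$ be the martingale formed by the centered truncated variables. Up to time $N$ its increments are bounded by $2c_N$. Freedman's inequality \cite{Fr} gives
\[
\PP\Big(\max_{n\le N}|M_n|\ge x,\ \langle M\rangle_N\le\delta^2N\Big)\le2\exp\Big(-\frac{x^2}{2\delta^2N+4c_Nx/3}\Big).
\]
For $x=4\delta\sqrt{N\ln\ln N}$, the bound is at most $2(\ln N)^{-2}$, which is summable along the powers of $2$. Since $\langle M\rangle_N=o(N)$ almost surely, $\limsup|M_n|/\sqrt{n\ln\ln n}\le6\delta$. Let $\delta\to0$.
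\end{proof}

\begin{lem}\label{lem:weights}
Assume \eqref{weights} and fix $\tau'\in(1/2,\min\{\tau,1\})$.
\begin{enumerate}
\item[(a)] We have $\kappa_{n,k}\le Cn^{-\tau'}(k+1)^{\tau'-1}$. For each $\delta>0$, $n\kappa_{n,k}=\tau(k/n)^{\tau-1}+o(1)$ uniformly in $\delta n\le k\le n$. Let $\phi_n$ be $\sqrt n$, $\sqrt{n\ln\ln n}$ or $n$. If $\sum_{k=1}^ny_k=o(\phi_n)$, then $\sum_{k=1}^n\kappa_{n,k}y_k=o(\phi_n/n)$, and likewise with $O$ in place of $o$.
\item[(b)] The limits \eqref{clt} and \eqref{lil} hold with $-H^{-1}\sum_{k=1}^n\kappa_{n,k}\psi_k$ in place of $\theta_{n,\tau}-\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For large $k$,
\[
\frac{\kappa_{n,k+1}}{\kappa_{n,k}}=\frac{\tau_{k+1}}{\tau_k(1-\tau_{k+1})}=1+\frac{\tau-1+o(1)}k,
\]
and $n\kappa_{n,n}\to\tau$. This gives the two estimates on $\kappa_{n,k}$, as well as $|\kappa_{n,k+1}-\kappa_{n,k}|\le Cn^{-\tau'}(k+1)^{\tau'-2}$. Since $\tau'>1/2$, the last claim follows from the identity
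\begin{equation}\label{abel}
\sum_{k=1}^n\kappa_{n,k}y_k=\tau_nP_n-\sum_{k=1}^{n-1}(\kappa_{n,k+1}-\kappa_{n,k})P_k,\qquad P_k=\sum_{l=1}^ky_l.
\end{equation}

(b) By (a), $n\sum_k\kappa_{n,k}^2\to\tau^2/(2\tau-1)$ and $\sqrt n\max_k\kappa_{n,k}\to0$. Lindeberg's theorem gives the central limit theorem.

Let now $y_k$ be real, i.i.d., centered and of variance $1$. By Strassen's theorem \cite{St}, the linearly interpolated paths $t\mapsto P_{nt}/\sqrt{2n\ln\ln n}$ are almost surely relatively compact in $C[0,1]$. Their limit set consists of the absolutely continuous $f$ with $f(0)=0$ and $\int_0^1f'^2\le1$.

Multiply \eqref{abel} by $\sqrt{n/(2\ln\ln n)}$. The indices $k<\delta n$ contribute $O(\delta^{\tau'-1/2})$. For the others, $n^2(\kappa_{n,k+1}-\kappa_{n,k})=\tau(\tau-1)(k/n)^{\tau-2}+o(1)$ uniformly. The limit points are therefore the numbers
\[
\tau f(1)-\tau(\tau-1)\int_0^1t^{\tau-2}f(t)\,dt=\int_0^1\tau t^{\tau-1}f'(t)\,dt,
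\]
whose maximum is $\tau/\sqrt{2\tau-1}$. Apply this, after scaling, to $y_k=-u^TH^{-1}\psi_k$ for a countable dense set of unit vectors $u$. Approximating the norm by maxima over finite nets gives \eqref{lil}.
\end{proof}

\end{document}
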